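\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\del}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\title[A uniform proof of Sale's singular vector formulas]{A uniform proof of Sale's singular vector formulas for Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sale gave six formulas for singular vectors in Verma modules over Lie superalgebras of types B, D, F and G. We prove all six by one short argument. Each vector is rewritten along a chain of odd reflections. It is then visibly killed by the positive root vectors, and its nonvanishing follows from the Leibniz rule.
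\end{abstract}

\maketitle

\section{Introduction}

Verma's theorem \cite{V, BGG} attaches a nonzero homomorphism $M(s_\ga\la)\to M(\la)$ of Verma modules over a semisimple Lie algebra to every positive root $\ga$ for which $N=\langle\la,h_\ga\rangle$ is a positive integer. For a basic Lie superalgebra the same holds when $\ga$ is nonisotropic, provided that $N$ is odd if $\ga$ is odd. This can be deduced from the Shapovalov determinant by the method of Kac and Kazhdan \cite{KK}; see \cite[Proposition 3.5.2]{G} for a recent account. That method gives no formula for the homomorphism, or equivalently for the singular vector that defines it.

Shapovalov's inductive construction \cite{Sh}, carried over to superalgebras by Musson \cite[Chapter 9]{M}, applies to the roots that can be reached from a simple root by nonisotropic simple reflections. In types B, D, F and G some roots cannot be reached in this way. Cheng and Wang \cite[Lemma 2.5]{CW1} found a formula for such a root of $D(2|1;\zeta)$. Sale \cite{Sa} then treated six further cases, for all $\la$ as above, typical or not. His vectors have the shape
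\begin{equation}\label{shape}
u=(\text{a product of odd positive root vectors})\cdot f_\ga^{K}v^+,
\end{equation}
and his main result \cite[Theorem 3.3]{Sa} says that they are singular. Most of the work lies in showing that $u\neq0$. For this he follows a PBW coefficient through the product, using a specially ordered basis in each case. He then checks, case by case, that each simple root vector kills $u$.

The aim of this paper is to replace these computations by a single argument. In each case there is a chain of odd reflections, in roots $\be_1,\dots,\be_k$, that makes $\ga$ simple. We show that, up to a nonzero factor independent of $\la$,
\begin{equation}\label{key}
u=e_{\be_1}\cdots e_{\be_k}\,f_\ga^{N}\,f_{\be_k}\cdots f_{\be_1}v^+ .
\end{equation}
The right side is killed by $\n^+$ for formal reasons. It is nonzero because $\be_1<\dots<\be_k<\ga$: in the associated graded module the $e_{\be_i}$ become derivations, which act triangularly on the factors to their right. The six cases enter only through short lists of roots.

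Expressions like the right side of \eqref{key} are not new. Musson uses odd reflections in this way for typical weights \cite[Corollary 9.3.6]{M}, for isotropic roots \cite[\S4.2]{M1}, and for $\osp(3|2)$ \cite[Example 2.5]{M2}. The last remark of \cite{Sa} reports that Serganova proposed constructing singular vectors by odd reflections, and observes that their nonvanishing would still have to be checked. What we add is the identity \eqref{key} and the triangularity argument. The idea of detecting $u$ by one monomial is Sale's, and except for $F(3|1)$ our monomial is the one he uses.

In \S\ref{S2} we fix notation and list the chains and the formulas. In \S\ref{S3} we prove that the vectors are singular. In \S\ref{S4} we deduce the homomorphisms of \cite[Theorem 4.1]{Sa} by the classical density argument. No result of \cite{Sa} is used.

\section{Preliminaries and the formulas}\label{S2}

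Let $\g=\n^-\oplus\h\oplus\n^+$ be one of the complex Lie superalgebras listed below, with simple system $\Pi$, positive roots $\Phi^+$ and Weyl vector $\rho$. Put $\bb^+=\h\oplus\n^+$. For each root $\sigma$ choose a root vector $e_\sigma$, and write $f_\sigma=e_{-\sigma}$. If $\sigma$ is nonisotropic, its coroot is defined by $\langle\mu,h_\sigma\rangle=2(\mu,\sigma)/(\sigma,\sigma)$. The Verma module $M(\la)$ is generated by a highest weight vector $v^+$ of weight $\la-\rho$.

For any simple system $\Sigma$, we call a weight vector \emph{$\Sigma$-primitive} if all $\Sigma$-positive root vectors kill it. The zero vector is allowed. A \emph{singular} vector is a nonzero $\Pi$-primitive vector.

Besides the PBW theorem, we use the following textbook facts; see \cite[\S2.5]{K}, \cite[Chapter 1]{CW2} and \cite[\S A.4.4]{M}.

\begin{enumerate}
\item[(F1)] Root spaces are one-dimensional, and $[\g_\sigma,\g_\tau]=\g_{\sigma+\tau}$ if $\sigma,\tau,\sigma+\tau$ are roots. Twice a root $\sigma$ is a root exactly when $\sigma$ is odd and nonisotropic.
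\item[(F2)] If $\be\in\Sigma$ is isotropic, replacing $\be$ by $-\be$ among the positive roots gives a positive system. Its simple system $r_\be\Sigma$ consists of $-\be$ and, for each $\sigma\in\Sigma\setminus\{\be\}$, of $\sigma$ if $(\sigma,\be)=0$ and $\sigma+\be$ otherwise. The Weyl vector increases by $\be$.
\item[(F3)] The Weyl vector of $\Sigma$ takes the value $1$ on $h_\sigma$ for every nonisotropic $\sigma\in\Sigma$.
\item[(F4)] Let $\sigma$ be nonisotropic and $L\in\Z_{>0}$, with $L$ odd if $\sigma$ is odd. If $e_\sigma w=0$ and $h_\sigma w=(L-1)w$, then $e_\sigma f_\sigma^Lw=0$. Hence, if also $\sigma\in\Sigma$ and $w$ is $\Sigma$-primitive, then $f_\sigma^Lw$ is $\Sigma$-primitive.
\end{enumerate}

The next lemma is also standard (cf.\ \cite[Lemma 1.40]{CW2}).

\begin{lem}\label{odd}
Let $w$ be $\Sigma$-primitive and let $\be\in\Sigma$ be isotropic.
\begin{enumerate}
\item If $\sigma\ne\be$ is a $\Sigma$-positive root and $j\geq1$, then $\g_{j\sigma-\be}\,w=0$.
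\item The vector $f_\be w$ is $r_\be\Sigma$-primitive.
\end{enumerate}
\end{lem}

\begin{proof}
The weight $j\sigma-\be$ has a positive coefficient at some root of $\Sigma\setminus\{\be\}$. So it is nonzero, and it is $\Sigma$-positive if it is a root. This gives (1). Taking $j=1$ shows that $e_\sigma f_\be w=0$, and $f_\be^2=0$ by (F1). This gives (2).
\end{proof}

In each case below we specify a nonisotropic root $\ga\in\Phi^+$, isotropic roots $\be_1,\dots,\be_k\in\Phi^+$, and a number $q\in\{1,2\}$, with $q=2$ whenever $\ga$ is odd. We set
\[
\be_{k+1}=\ga,\qquad \al_i=\be_{i+1}-\be_i,\qquad \be_i'=q\ga-\be_i\qquad(1\le i\le k).
\]
The proofs in \S\ref{S3} use only the following three properties of these data.

\begin{enumerate}
\item[(C1)] Put $\Pi_0=\Pi$ and $\Pi_i=r_{\be_i}\Pi_{i-1}$. Then $\be_{i+1}\in\Pi_i$ for $0\le i\le k$. In particular $\ga\in\Pi_k$.
\item[(C2)] The $\al_i$ are positive roots, and none of them is among $\be_1,\dots,\be_{k+1}$. The roots $\al_1,\dots,\al_{k-1}$ are even.
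\item[(C3)] For $1\le i\le k$ we have $\langle\be_i,h_\ga\rangle=q$, and $j\ga-\be_i$ is a root for $0\le j\le q$. Every root $\sigma\neq q\ga$ satisfies $\langle\sigma,h_\ga\rangle\le q$.
\end{enumerate}

Let $\la\in\h^*$ be any weight such that
\begin{equation}\label{N}
N:=\langle\la,h_\ga\rangle\in\Z_{>0},\qquad N\text{ odd if $\ga$ is odd}.
\end{equation}
In this notation all six of Sale's formulas read
\begin{equation}\label{u}
u=\prod_{i=1}^k\bigl(e_{\be_i}e_{\be_i'}\bigr)\,f_\ga^{N+kq}v^+\in M(\la),
\end{equation}
up to the order of the $2k$ odd factors. We allow any order. The weight of $u$ is $\la-\rho-N\ga=s_\ga\la-\rho$.

Properties (C2) and (C3) can be read off from the lists of roots, so we comment only on (C1). The roots of $\osp(2n|2m)$ are
\[
\pm\del_i\pm\del_j,\ \ \pm\ep_i\pm\ep_j\ \ (i\ne j),\qquad \pm2\del_i,\qquad \pm\del_i\pm\ep_j,
\]
where $\del$'s are indexed by $1,\dots,m$ and $\ep$'s by $1,\dots,n$. For $\osp(2n+1|2m)$ one adds $\pm\del_i$ and $\pm\ep_j$. The odd roots are $\pm\del_i\pm\ep_j$ and $\pm\del_i$.

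An ordering $(a_1,\dots,a_r)$ of the $\del$'s and $\ep$'s, with signs allowed on the $\ep$'s, determines the simple system $\{a_1-a_2,\dots,a_{r-1}-a_r,\omega\}$. For $\osp(2n+1|2m)$ the last root is $\omega=a_r$. For $\osp(2n|2m)$ it is $2a_r$ if $a_r$ is a $\del$, and $a_{r-1}+a_r$ otherwise. By (F2), reflecting in an isotropic root $a_j-a_{j+1}$ interchanges $a_j$ and $a_{j+1}$. The system $\Pi$ comes from the ordering $(\del_1,\dots,\del_m,\ep_1,\dots,\ep_n)$ in the cases marked I, and from $(\ep_1,\dots,\ep_n,\del_1,\dots,\del_m)$ in the cases marked II.

\subsection{$\osp(2n+1|2m)$, $n\ge1$, I}\label{BI}
Take $\ga=\del_m$, $q=2$, $k=n$ and $\be_i=\del_m-\ep_i$. The chain moves $\del_m$ to the last place, which gives (C1). The $\al_i$ are $\ep_1-\ep_2,\dots,\ep_{n-1}-\ep_n,\ep_n$, and
\[
u=\prod_{i=1}^n(e_{\del_m-\ep_i}e_{\del_m+\ep_i})\,f_{\del_m}^{N+2n}v^+ .
\]

\subsection{$\osp(2n+1|2m)$, $n\ge1$, II}\label{BII}
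Take $\ga=\ep_n$, $q=2$, $k=m$ and $\be_i=\ep_n-\del_i$. The chain moves $\ep_n$ to the last place. The $\al_i$ are $\del_1-\del_2,\dots,\del_{m-1}-\del_m,\del_m$, and
\[
u=\prod_{i=1}^m(e_{\ep_n-\del_i}e_{\ep_n+\del_i})\,f_{\ep_n}^{N+2m}v^+ .
\]

\subsection{$\osp(2n|2m)$, $n\ge2$, I}\label{DI}
Take $\ga=2\del_m$, $q=1$, $k=n$ and $\be_i=\del_m-\ep_i$. The chain moves $\del_m$ to the last place. The $\al_i$ are $\ep_1-\ep_2,\dots,\ep_{n-1}-\ep_n,\del_m+\ep_n$, and
\[
u=\prod_{i=1}^n(e_{\del_m-\ep_i}e_{\del_m+\ep_i})\,f_{2\del_m}^{N+n}v^+ .
\]

\subsection{$\osp(2n|2m)$, $n\ge2$, II}\label{DII}
Take $\ga=\ep_{n-1}+\ep_n$, $q=1$, $k=2m$ and
\[
(\be_1,\dots,\be_{2m})=(\ep_n-\del_1,\dots,\ep_n-\del_m,\ \ep_n+\del_m,\dots,\ep_n+\del_1).
\]
The first $m$ reflections move $\ep_n$ to the last place, where changing its sign does not change the simple system. The other $m$ move $-\ep_n$ back next to $\ep_{n-1}$. The $\al_i$ are
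\[
\del_1-\del_2,\dots,\del_{m-1}-\del_m,\ 2\del_m,\ \del_{m-1}-\del_m,\dots,\del_1-\del_2,\ \ep_{n-1}-\del_1,
\]
and
\[
u=\prod_{i=1}^m(e_{\ep_n-\del_i}e_{\ep_n+\del_i})\prod_{i=1}^m(e_{\ep_{n-1}-\del_i}e_{\ep_{n-1}+\del_i})\,f_{\ep_{n-1}+\ep_n}^{N+2m}v^+ .
\]

\subsection{$F(3|1)$}\label{F}
The even roots are $\pm\del$, $\pm\ep_i$ and $\pm\ep_i\pm\ep_j$, for distinct $i,j\in\{1,2,3\}$. The odd roots are $\frac12(\pm\del\pm\ep_1\pm\ep_2\pm\ep_3)$, and we record them by their signs. The $\ep_i$ are orthonormal and orthogonal to $\del$, and $(\del,\del)=-3$. Take $\ga=\del$, $q=1$, $k=4$ and
\[
\be_1=({+}{-}{-}{-}),\quad\be_2=({+}{-}{-}{+}),\quad\be_3=({+}{-}{+}{-}),\quad\be_4=({+}{-}{+}{+}).
\]
The $\al_i$ are $\ep_3,\ \ep_2-\ep_3,\ \ep_3,\ ({+}{+}{-}{-})$. Starting from $\Pi=\{\ep_1-\ep_2,\ep_2-\ep_3,\ep_3,\be_1\}$, (F2) gives
\begin{align*}
\Pi_1&=\{\ep_1-\ep_2,\ \ep_2-\ep_3,\ \be_2,\ -\be_1\},&
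\Pi_2&=\{\ep_1-\ep_2,\ \be_3,\ -\be_2,\ \ep_3\},\\
\Pi_3&=\{\al_4,\ -\be_3,\ \ep_2-\ep_3,\ \be_4\},&
\Pi_4&=\{\del,\ \ep_3,\ \ep_2-\ep_3,\ -\be_4\}.
\end{align*}
Here $u$ is the product of the eight vectors $e_{({+}{\pm}{\pm}{\pm})}$, applied to $f_\del^{N+4}v^+$.

\subsection{$G(3)$}\label{G}
Here $\ep_1+\ep_2+\ep_3=0$. The even roots are $\pm2\del$, $\pm\ep_i$ and $\ep_i-\ep_j$ for $i\neq j$, and the odd roots are $\pm\del$ and $\pm\del\pm\ep_i$. We have $(\ep_i,\ep_i)=2=-(\del,\del)$, $(\ep_i,\ep_j)=-1$ and $(\del,\ep_i)=0$. Take $\ga=\del$, $q=2$, $k=3$ and
\[
\be_1=\del+\ep_3,\qquad\be_2=\del-\ep_2,\qquad\be_3=\del-\ep_1 .
\]
The $\al_i$ are $\ep_1,\ \ep_2-\ep_1,\ \ep_1$. Starting from $\Pi=\{\ep_2-\ep_1,\ep_1,\be_1\}$, (F2) gives
\[
\Pi_1=\{\ep_2-\ep_1,\be_2,-\be_1\},\quad
\Pi_2=\{\be_3,-\be_2,\ep_1\},\quad
\Pi_3=\{-\be_3,\ep_2-\ep_1,\del\},
\]
and
\[
u=\prod_{i=1}^3(e_{\del-\ep_i}e_{\del+\ep_i})\,f_\del^{N+6}v^+ .
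\]

\section{Proof that the vectors $u$ are singular}\label{S3}

Write $f=f_\ga$, and put
\[
v_0=v^+,\qquad v_i=f_{\be_i}v_{i-1}\quad(1\le i\le k),\qquad \tilde u=e_{\be_1}\cdots e_{\be_k}f^Nv_k .
\]
By (C1) and Lemma \ref{odd}(2), each $v_i$ is $\Pi_i$-primitive. The weight of $v_k$ is $\la$ minus the Weyl vector of $\Pi_k$. So (F3) and (C3) give
\begin{equation}\label{wt}
h_\ga v_k=(N-1)v_k,\qquad h_\ga v^+=(N+kq-1)v^+ .
\end{equation}

\begin{lem}\label{same}
For any order of the odd factors in \eqref{u}, the vector $u$ is a nonzero scalar multiple of $\tilde u$.
\end{lem}

\begin{proof}
Each of the roots $\be_i,\be_i'$ takes the value $q$ on $h_\ga$. By (C3), the corresponding root vectors supercommute with $e_\ga$, and the bracket of any two of them lies in $\g_{q\ga}\subseteq\C e_\ga^q$. Also $e_\ga f^{N+kq}v^+=0$ by \eqref{wt} and (F4). So interchanging two adjacent odd factors only changes the sign of $u$, and we may take
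\[
u=e_{\be_1}\cdots e_{\be_k}\,e_{\be_k'}\cdots e_{\be_1'}\,f^{N+kq}v_0 .
\]
It now suffices to show, for $1\le i\le k$ and $L=N+(k-i)q$, that
\begin{equation}\label{step}
e_{\be_i'}f^{L+q}v_{i-1}=c\,f^Lv_i\quad\text{for some }c\ne0 .
\end{equation}

Put $y_0=e_{\be_i'}$ and $y_j=[y_{j-1},f]$, so that $y_j$ has weight $(q-j)\ga-\be_i$. By (C3) and (F1), $y_q$ is a nonzero multiple of $f_{\be_i}$ and $y_{q+1}=0$. For $j<q$ we have $y_jv_{i-1}=0$ by Lemma \ref{odd}(1), since $\ga$ is $\Pi_{i-1}$-positive. If $\ga$ is even, then
\[
y_0f^{L+q}=\sum_{j=0}^q\binom{L+q}{j}f^{L+q-j}y_j .
\]
If $\ga$ is odd, then $q=2$, $L$ is odd and $[y_0,f^2]=y_2$, so that
\[
y_0f^{L+2}=-f^{L+2}y_0+f^{L+1}y_1-\tfrac{L+1}{2}f^Ly_2 .
\]
In both cases only the last term survives on $v_{i-1}$, which proves \eqref{step}.
\end{proof}

\begin{lem}\label{nonzero}
The vector $\tilde u$ is nonzero.
\end{lem}

\begin{proof}
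Filter $M(\la)=U(\n^-)v^+$ by PBW degree. The associated graded space is the free supercommutative algebra $S(\g/\bb^+)$ on the classes $x_\sigma$ of the $f_\sigma$, $\sigma\in\Phi^+$. Since $\bb^+$ preserves the filtration and $e_{\be_i}v^+=0$, the vector $e_{\be_i}$ induces on this algebra the odd derivation $D_i$ given by its adjoint action on $\g/\bb^+$. By (F1), $D_ix_\sigma$ is a nonzero multiple of $x_{\sigma-\be_i}$ if $\sigma-\be_i\in\Phi^+$, and is zero otherwise.

Put $z_j=x_{\be_j}$ for $1\le j\le k$. Define monomials $z_{k+1}$ and $y$ by
\[
(z_{k+1},\,y)=
\begin{cases}
(x_\ga^N,\ x_\ga^{N-1})&\text{if $\ga$ is even},\\
(x_\ga x_{2\ga}^{t},\ x_{2\ga}^{t})&\text{if $\ga$ is odd and $N=2t+1$}.
\end{cases}
\]
Up to a nonzero scalar, the leading term of $f^Nv_k$ is $z_{k+1}z_k\cdots z_1$. So it suffices to prove that
\[
P=D_1\cdots D_k(z_{k+1}z_k\cdots z_1)\neq0 .
\]
By (C2), $\be_1<\dots<\be_{k+1}$, and therefore
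\begin{equation}\label{tri}
D_iz_j=0\quad\text{for }j\le i .
\end{equation}

The Leibniz rule writes $P$ as a signed sum with one term for each way of assigning $D_1,\dots,D_k$ to the factors $z_j$. Work modulo the ideal $I$ generated by the monomials $z_2,\dots,z_{k+1}$. A term lies in $I$ unless each of these $k$ factors receives a derivation, and then each receives exactly one. By \eqref{tri}, such a term vanishes unless $D_i$ is assigned to $z_{i+1}$ for every $i$. Hence
\[
P\equiv\pm z_1\,(D_1z_2)(D_2z_3)\cdots(D_kz_{k+1})\pmod I .
\]

For $i<k$, the factor $D_iz_{i+1}$ is a nonzero multiple of $x_{\al_i}$. The last factor contains $x_{\al_k}y$ with nonzero coefficient. So the right side contains
\[
x_{\be_1}x_{\al_1}\cdots x_{\al_k}\,y
\]
with nonzero coefficient. By (C2), no odd variable is repeated in this monomial, and none of $z_2,\dots,z_{k+1}$ divides it. Thus $P\notin I$, and in particular $P\neq0$.
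\end{proof}

\begin{thm}[{Sale \cite[Theorem 3.3]{Sa}}]\label{main}
In each of the cases \S\ref{BI}--\ref{G}, and for every $\la$ satisfying \eqref{N}, the vector $u$ is a singular vector of weight $s_\ga\la-\rho$ in $M(\la)$.
\end{thm}

\begin{proof}
Since $\ga\in\Pi_k$, the vector $f^Nv_k$ is $\Pi_k$-primitive by \eqref{wt} and (F4). Apply Lemma \ref{odd}(2) to the reflections in $-\be_k,\dots,-\be_1$, which lead from $\Pi_k$ back to $\Pi$. It shows that $\tilde u$ is $\Pi$-primitive. The theorem now follows from Lemmas \ref{same} and \ref{nonzero}.
\end{proof}

\section{Application to homomorphisms of Verma modules}\label{S4}

For completeness we derive the application given in \cite{Sa}. The argument is the classical one of \cite{BGG, Sh}; compare \cite[Theorem 9.2.6]{M}. Homomorphisms are not required to preserve parity.

\begin{thm}[{\cite[Theorem 4.1]{Sa}}]\label{hom}
Let $\al$ be one of the following roots:
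\begin{enumerate}
\item $\del_i$, $1\le i\le m$, in \S\ref{BI};
\item $\ep_i$, $1\le i\le n$, in \S\ref{BII};
\item $2\del_i$, $1\le i\le m$, in \S\ref{DI};
\item $\ep_i+\ep_j$, $1\le i<j\le n$, in \S\ref{DII};
\item $\del$ in \S\ref{F} or \S\ref{G}.
\end{enumerate}
Suppose that $\langle\mu,h_\al\rangle=C\in\Z_{\geq0}$, where $C$ is odd or zero if $\al$ is odd. Then there is a nonzero homomorphism $M(s_\al\mu)\to M(\mu)$.
\end{thm}

\begin{proof}
We may fix $C>0$. Let $H_\al$ be the hyperplane $\langle\mu,h_\al\rangle=C$. Let $Z_\al$ be the set of $\mu\in H_\al$ for which $M(\mu)$ has a singular vector of weight $\mu-\rho-C\al$. We must show that $Z_\al=H_\al$. The set $Z_\al$ is Zariski closed. Indeed, it is the locus where $w\mapsto(e_\sigma w)_{\sigma\in\Pi}$ fails to be injective on this weight space, and in PBW bases the matrix of that map is polynomial in $\mu$.

Theorem \ref{main} gives $Z_\ga=H_\ga$. Every other root in the list is obtained from $\ga$ by lowering indices one step at a time. Each step has the form $\al\mapsto\al'=s_\kappa\al=\al+a\kappa$, where $a\in\{1,2\}$ and $\kappa\in\Pi$ is $\del_{i-1}-\del_i$ or $\ep_{i-1}-\ep_i$. So it suffices to show that $Z_\al=H_\al$ implies $Z_{\al'}=H_{\al'}$.

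The weights $\nu\in H_{\al'}$ with $p:=-\langle\nu,h_\kappa\rangle\in\Z_{>0}$ are Zariski dense in $H_{\al'}$. Take such a $\nu$, and put $\mu=s_\kappa\nu\in H_\al$. By PBW, the even vector $f_\kappa$ is not a zero divisor in $U(\n^-)$. Hence, by (F4), $f_\kappa^pv^+$ generates a copy of $M(\nu)$ in $M(\mu)$. Since $\operatorname{ad}f_\kappa$ is locally nilpotent, $f_\kappa$ acts locally nilpotently on $M(\mu)/M(\nu)$.

Let $w\in M(\mu)$ be singular of weight $\mu-\rho-C\al$. Then $h_\kappa w=(L-1)w$ with $L=p+Ca$. By (F4), $f_\kappa^Lw$ is singular, and its weight is $\nu-\rho-C\al'$. The image of $w$ in $M(\mu)/M(\nu)$ generates a finite-dimensional $\mathfrak{sl}_2$-module, so it is killed by $f_\kappa^L$. Thus $f_\kappa^Lw\in M(\nu)$, and $\nu\in Z_{\al'}$. As $Z_{\al'}$ is closed, it is all of $H_{\al'}$.
\end{proof}

\begin{rem}
The argument of \S\ref{S3} also applies to $D(2|1;\zeta)$ with $\Pi=\{\del-\ep_1-\ep_2,2\ep_1,2\ep_2\}$. Properties (C1)--(C3) hold for $\ga=2\del$, $q=1$, $k=2$, $\be_1=\del-\ep_1-\ep_2$ and $\be_2=\del-\ep_1+\ep_2$. For $N>0$ this recovers the singular vector of \cite[Lemma 2.5]{CW1}, without expanding it in a PBW basis.
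\end{rem}

\begin{rem}
The method needs a chain of odd reflections that makes $\ga$ simple. It gives no formula for the roots left open in \cite[Remark 4.2]{Sa}, namely $\del_i+\del_j$ in \S\ref{BI} and \S\ref{DI}, and $\ep_i+\ep_j$ in \S\ref{BII}.
\end{rem}

\end{document}
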